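\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\R{{\mathbb{R}}}
\newcommand\Z{{\mathbb{Z}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\eps{{\varepsilon}}
\newcommand\tr{\operatorname{trace}}
\newcommand\diag{\operatorname{diag}}
\newcommand\rhosc{\rho_{\operatorname{sc}}}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}

\subjclass{60B20}

\begin{document}

\title[A single eigenvalue gap via monotonicity]{A monotonicity proof of the Gaudin--Mehta law for a single eigenvalue gap}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Tao's theorem that a bulk eigenvalue gap with a prescribed index converges, after rescaling, to the Gaudin--Mehta distribution. The theorem concerns GUE, and passes by the Four Moment Theorem to Wigner matrices that have enough finite moments and match GUE to fourth order.

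The proof rests on the fact that a GUE gap becomes stochastically smaller when the number of eigenvalues on either side of it is increased. A single gap is therefore trapped between an average of gaps of a slightly larger matrix and an average of gaps of a slightly smaller one, and such averages are easy to compute.
\end{abstract}

\maketitle

\section{Introduction}

For an $n \times n$ Hermitian matrix $M_n$ with eigenvalues $\lambda_1(M_n) \leq \ldots \leq \lambda_n(M_n)$, write
$$ g_i(M_n) := \lambda_{i+1}(M_n) - \lambda_i(M_n), \qquad 1 \leq i < n. $$
Tao \cite{Tao} found the limiting law of $g_i(M_n)$ for one prescribed index $i=i(n)$ in the bulk, when $M_n$ is a matrix from the Gaussian Unitary Ensemble (GUE), or a Wigner matrix with the same first four moments. This paper gives a simpler proof of his result. We use the following normalisation, in which the size of the entries does not depend on $n$.

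\begin{definition}[The ensembles]
A \emph{Wigner matrix} is a random Hermitian matrix $M_n = (\xi_{jk})_{1 \leq j,k \leq n}$ whose entries on and above the diagonal are independent, with $\E \xi_{jk} = 0$ and $\E |\xi_{jk}|^2 = 1$. It is a \emph{GUE matrix} if these entries are standard real gaussians on the diagonal and standard complex gaussians above it. It \emph{matches GUE to fourth order} if, for every entry, the joint moments of the real and imaginary parts of total degree at most four are those of the corresponding GUE entry.
\end{definition}

Let $M_n$ be a GUE matrix. We need two classical facts about its spectrum for large $n$. The first is the \emph{semicircle law} \cite[Chapter 2]{AGZ}. Put $\rhosc(v) := \frac{1}{2\pi}(4-v^2)_+^{1/2}$, and for $0<\theta<1$ define the quantile $u_\theta \in (-2,2)$ by $\int_{-2}^{u_\theta} \rhosc(v)\, dv = \theta$. In terms of quantiles, the law says that
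\begin{equation}\label{semicircle}
\lambda_k(M_n)/\sqrt{n} \to u_\theta \quad \text{in probability, whenever } k/n \to \theta \in (0,1).
\end{equation}

The second is the \emph{hole probability at a fixed energy}\footnote{See \cite[Theorem 3.1.1 and Exercise 3.7.5]{AGZ}. The hole probability is a Fredholm determinant of the Hermite kernel, and \eqref{hole} comes from the locally uniform convergence of that kernel, rescaled at a bulk energy, to the sine kernel; see also \cite{DKMVZ}. We need no rate of convergence, and no uniformity in $v$ or $h$.}: for fixed $-2<v<2$ and $h>0$,
\begin{equation}\label{hole}
\P\Big( M_n \text{ has no eigenvalue in } \Big[v\sqrt{n},\, v\sqrt{n} + \frac{h}{\sqrt{n}}\Big] \Big) \to D(h \rhosc(v)).
\end{equation}
Here $D(s)$ is the Fredholm determinant $\det(1-K)$ of the operator $K$ on $L^2([0,s])$ with kernel $\frac{\sin \pi(x-y)}{\pi(x-y)}$. The \emph{Gaudin--Mehta distribution} is given by $p := D''$. This is a continuous probability density on $(0,\infty)$, and
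\begin{equation}\label{gaudin}
D(s) = \int_s^\infty (y-s) p(y)\, dy;
\end{equation}
see \cite{Meh}, \cite{DKMVZ}.

It has long been known that $p$ describes the gaps once they are averaged over many indices \cite{DKMVZ}. The trouble with a prescribed index is that $\lambda_i(M_n)$ fluctuates over about $\sqrt{\log n}$ mean spacings \cite{Gus}, so \eqref{hole} does not tell us to which gap a given hole belongs. Nevertheless, no averaging is needed:

\begin{theorem}[Single gap law, Tao \cite{Tao}]\label{main}
Fix $\eps>0$. Let $M_n$ be a GUE matrix, let $i = i(n)$ satisfy $\eps n \leq i \leq (1-\eps) n$, and put $u := u_{i/n}$. Then for every fixed $s>0$,
\begin{equation}\label{single}
\P\big( \sqrt{n}\, \rhosc(u)\, g_i(M_n) \leq s \big) = \int_0^s p(y)\, dy + o(1).
\end{equation}
\end{theorem}

The passage to Wigner matrices is the same as in \cite{Tao}.

\begin{corollary}\label{wigner}
There is an absolute constant $C_0$ such that Theorem \ref{main} also holds for all Wigner matrices that match GUE to fourth order and satisfy $\sup_{n,j,k} \E |\xi_{jk}|^{C_0} < \infty$.
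\end{corollary}

\begin{proof}
We use the following case of the Four Moment Theorem of Tao and Vu \cite{TV}, in its finite moment version \cite[Theorem 8]{TVvec}. Under the present hypotheses, if $G: \R^2 \to \R$ is smooth and its derivatives of orders $0,\ldots,5$ are bounded uniformly in $n$, then $\E G(\sqrt{n}\lambda_i(M_n), \sqrt{n}\lambda_{i+1}(M_n))$ differs from its GUE value by $o(1)$. Take $G(x,y) := \phi(\rhosc(u)(y-x))$ for a fixed $\phi \in C_c^\infty(\R)$. By Theorem \ref{main}, the GUE value tends to $\int_0^\infty \phi(y) p(y)\, dy$. Since $\phi$ is arbitrary and $p$ is a probability density, \eqref{single} follows.
\end{proof}

We know of two earlier routes to Theorem \ref{main}. In \cite{Tao}, a hole is shown to be nearly independent of the number of eigenvalues to its left. This is done by conditioning the determinantal process on the hole and estimating the resulting change of kernel in trace norm. The argument also uses a local central limit theorem, eigenvalue rigidity, and the asymptotics in \cite{Gus} for the mean and variance of the counting function. Erd\H{o}s and Yau \cite{EY} compare gaps at different indices by means of a H\"older regularity theory for discrete parabolic equations. Their argument is much longer, but covers many more ensembles and needs no moment matching. More recently, tail and moment bounds for a single gap were obtained in \cite{Tao2} and, through log-concavity, in \cite{Joh}; both papers quote the limit law from \cite{Tao} or \cite{EY}.

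Our approach is to \emph{vary the size of the matrix}. We show in Section \ref{comparison-sec} that for GUE matrices, and for $1 \leq m < \min(i,n-i)$,
\begin{equation}\label{sandwich}
g_{i+k}(M_{n+m}) \preceq g_i(M_n) \preceq g_{i-k}(M_{n-m}) \qquad \text{for all } 0 \leq k \leq m,
\end{equation}
where $\preceq$ is stochastic domination. The middle term does not depend on $k$, so we are free to average the outer terms over $k$. When $m$ is a small multiple of $n$, the two averages can be read off from \eqref{semicircle} and \eqref{hole}, and they nearly agree. This is carried out in Section \ref{proof-sec}. None of the tools in the previous paragraph is needed. Beyond \eqref{semicircle}--\eqref{gaudin}, which \cite{Tao} also relies on, the one random matrix result that we quote in proving Theorem \ref{main} is Dyson's equation for the eigenvalues of a Hermitian Brownian motion of a given finite size.

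The mechanism behind \eqref{sandwich} is the monotonicity of the gaps of Dyson Brownian motion. This is due to Tsai \cite{Tsai}, who used it to construct the dynamics with infinitely many particles. Comparisons of this kind also appear in Mangoubi and Vishnoi \cite[Lemma 4.2]{MV}, for different initial data, and in Assiotis and Li \cite[Section 8.2]{AL}, for different sets of particles. We give a complete proof of the case we need, but claim no novelty for it. The test function $(x-s)_+$, its expression as an integral over holes, and the recovery of \eqref{single} from it are taken from \cite{Tao}. What appears to be new is the use of \eqref{sandwich} to remove the averaging in the index.

\section{Notation}

All limits, and the symbols $o(1)$ and $O(1)$, refer to $n \to \infty$ unless we say otherwise. Quantities called \emph{fixed} are held constant in this limit, and error terms may depend on them. We write $x_+ := \max(x,0)$, and $1_H$ for the indicator of an event $H$. For integrable real random variables $Y$ and $Z$, the relation $Y \preceq Z$ means that $\E f(Y) \leq \E f(Z)$ for every non-decreasing Lipschitz function $f: \R \to \R$. From now on $M_N$ denotes a GUE matrix of size $N$, for any $N$.

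\section{A comparison principle for Dyson Brownian motion}\label{comparison-sec}

In this section the matrix sizes do not tend to infinity. Let $(B_k)_{k \in \Z}$ be independent standard real Brownian motions. Given a finite set $A$ of consecutive integers, \emph{Dyson Brownian motion on $A$} is the system
\begin{equation}\label{dbm}
dx_k = dB_k + \sum_{l \in A \setminus \{k\}} \frac{dt}{x_k - x_l}, \qquad k \in A.
\end{equation}
The same $B_k$ is used for every $A$ that contains $k$, and this couples all of these systems.

\begin{lemma}[Dyson \cite{Dyson}]\label{dyson}
Let $(x_k(0))_{k \in A}$ be deterministic and strictly increasing in $k$. Then \eqref{dbm} has a unique strong solution that is almost surely continuous in $t$ and strictly increasing in $k$ for all $t \geq 0$. For each $t$, the vector $x(t)$ has the law of the ordered eigenvalues of $\diag(x(0)) + \sqrt{t}\, M_{|A|}$.
\end{lemma}

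\begin{proof}
This is the case $\beta=2$ of \cite[Theorem 4.3.2 and Lemma 4.3.3]{AGZ}, with time rescaled by the factor $|A|$.
\end{proof}

Subtracting two consecutive equations in \eqref{dbm} gives
\begin{equation}\label{gap-eq}
\begin{split}
d(x_{k+1}-x_k) &= dB_{k+1} - dB_k + \frac{2\, dt}{x_{k+1}-x_k} \\
&\quad - \sum_{l \in A \setminus \{k,k+1\}} \frac{(x_{k+1}-x_k)\, dt}{|x_{k+1}-x_l|\, |x_k-x_l|},
\end{split}
\end{equation}
since $x_{k+1}-x_l$ and $x_k-x_l$ have the same sign. Thus every other particle compresses the gap, whichever side it lies on, and it does so more strongly the closer it is. This leads to the following form of Tsai's monotonicity.

\begin{proposition}[Extra particles shrink every gap]\label{pathwise}
Let $A \subsetneq A'$ be finite sets of consecutive integers. Let $x$ and $y$ be the Dyson Brownian motions on $A$ and $A'$ respectively, started from $x_k(0) = 2k$ and $y_k(0) = k$. Then almost surely
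$$ y_{k+1}(t) - y_k(t) < x_{k+1}(t) - x_k(t) $$
for all $t \geq 0$ and all $k$ with $k,k+1 \in A$.
\end{proposition}

\begin{proof}
For such $k$, put $\Delta_k := (x_{k+1}-x_k) - (y_{k+1}-y_k)$, so that $\Delta_k(0)=1$. The Brownian terms from \eqref{gap-eq} cancel in $\Delta_k$, and the drifts are continuous in time because particles do not collide. Hence $\Delta_k$ is continuously differentiable.

Suppose that one of the $\Delta_k$ reaches zero. Let $\tau>0$ be the first time at which this happens, and choose $k$ with $\Delta_k(\tau)=0$. As $\Delta_k>0$ on $[0,\tau)$, we have $\Delta_k'(\tau) \leq 0$.

On the other hand, at time $\tau$ the gaps $x_{k+1}-x_k$ and $y_{k+1}-y_k$ have a common value $g>0$. So \eqref{gap-eq} gives, with all positions taken at time $\tau$,
$$ \Delta_k'(\tau) = \sum_{l \in A' \setminus \{k,k+1\}} \frac{g}{|y_{k+1}-y_l|\, |y_k-y_l|} - \sum_{l \in A \setminus \{k,k+1\}} \frac{g}{|x_{k+1}-x_l|\, |x_k-x_l|}. $$
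All the $\Delta_j(\tau)$ are non-negative, so by adding consecutive gaps we get $|y_j - y_l| \leq |x_j - x_l|$ for all $j,l \in A$. Each term of the second sum is therefore at most the corresponding term of the first. The first sum also has a positive term for each $l \in A' \setminus A$. Thus $\Delta_k'(\tau)>0$, a contradiction.
\end{proof}

\begin{corollary}[Monotonicity in the dimension]\label{mono}
If $1 \leq i < n$, $m \geq 1$ and $0 \leq k \leq m$, then $g_{i+k}(M_{n+m}) \preceq g_i(M_n)$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{pathwise} with $A := \{1,\ldots,n\}$ and $A' := \{1-k,\ldots,n+m-k\}$. The label $i$ is in position $i$ in $A$, and in position $i+k$ in $A'$. Dividing by $\sqrt{t}$ and using Lemma \ref{dyson}, we obtain
$$ g_{i+k}\big( M_{n+m} + t^{-1/2} \diag(y(0)) \big) \preceq g_i\big( M_n + t^{-1/2} \diag(x(0)) \big) $$
for every $t>0$. By Weyl's inequality, the diagonal perturbations move each eigenvalue by at most $2(n+m)/\sqrt{t}$. Now let $t \to \infty$.
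\end{proof}

This is the first relation in \eqref{sandwich}. The second is the same statement with $(n,i)$ replaced by $(n-m,i-k)$.

\section{Proof of main theorem}\label{proof-sec}

Let $\eps, i, u$ be as in Theorem \ref{main}, and put $X := \sqrt{n}\, \rhosc(u)\, g_i(M_n)$. We will prove that
\begin{equation}\label{goal}
\E (X-s)_+ \to D(s) \qquad \text{for every fixed } s>0.
\end{equation}
This implies the theorem. Indeed, for $0<\eta<s$ we have
$$ \frac{(X-s)_+ - (X-s-\eta)_+}{\eta} \leq 1_{X>s} \leq \frac{(X-s+\eta)_+ - (X-s)_+}{\eta}. $$
Take expectations, let $n \to \infty$, and then let $\eta \to 0$. By \eqref{goal} and \eqref{gaudin} we get $\P(X>s) \to -D'(s) = \int_s^\infty p(y)\, dy$, which is \eqref{single}.

Fix $s>0$. The following is a version of \eqref{goal} averaged over a positive fraction of the indices. It is a form of the classical averaged gap law, and we prove it at the end of the section.

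\begin{lemma}[Average over a block]\label{block}
Fix $0<\alpha<\beta<1$ and $r>0$. If $a,b,N$ are integers with $N \to \infty$, $a/N \to \alpha$ and $b/N \to \beta$, then
$$ \frac{1}{b-a} \sum_{a \leq j < b} \E \big( r \sqrt{N} g_j(M_N) - s \big)_+ \to \Phi(\alpha,\beta,r), $$
where
$$ \Phi(\alpha,\beta,r) := \frac{r}{\beta-\alpha} \int_{u_\alpha}^{u_\beta} D\Big( \frac{s \rhosc(v)}{r} \Big)\, dv. $$
\end{lemma}

By compactness, it is enough to prove \eqref{goal} along subsequences on which $i/n$ tends to some $\theta \in [\eps,1-\eps]$. Then $\rhosc(u) \to \rho := \rhosc(u_\theta) > 0$. Fix $0<\delta<\eps$, and put $m := \lfloor \delta n \rfloor$ and $r_\pm := \rho/(1 \pm \delta)$. For large $n$ we have $1 \leq m < \min(i,n-i)$ and
$$ r_+ \sqrt{n+m} \leq \rhosc(u) \sqrt{n} \leq r_- \sqrt{n-m}. $$
Together with \eqref{sandwich}, this shows that for every $0 \leq k \leq m$,
\begin{align*}
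\E (X-s)_+ &\geq \E \big( r_+ \sqrt{n+m}\, g_{i+k}(M_{n+m}) - s \big)_+, \\
\E (X-s)_+ &\leq \E \big( r_- \sqrt{n-m}\, g_{i-k}(M_{n-m}) - s \big)_+.
\end{align*}
Average over $k$, and apply Lemma \ref{block} with $(N,a,b) = (n+m,\, i,\, i+m+1)$ in the first line and $(N,a,b) = (n-m,\, i-m,\, i+1)$ in the second. The result is
$$ \Phi\Big( \frac{\theta}{1+\delta}, \frac{\theta+\delta}{1+\delta}, r_+ \Big) - o(1) \leq \E (X-s)_+ \leq \Phi\Big( \frac{\theta-\delta}{1-\delta}, \frac{\theta}{1-\delta}, r_- \Big) + o(1). $$
When $\alpha,\beta \to \theta$ and $r \to \rho$, we have $(u_\beta-u_\alpha)/(\beta-\alpha) \to 1/\rho$, and so $\Phi(\alpha,\beta,r) \to D(s)$ by the continuity of $D$ and $\rhosc$. Letting first $n \to \infty$ and then $\delta \to 0$ therefore gives \eqref{goal}.

\begin{proof}[Proof of Lemma \ref{block}]
Put $\mu_j := \lambda_j(M_N)/\sqrt{N}$ and $h := s/r$, and let $H_v$ be the event that $[v,v+h/N]$ contains none of $\mu_1,\ldots,\mu_N$. The set of $v \in [\mu_j,\mu_{j+1}]$ for which $H_v$ occurs has length $(\mu_{j+1}-\mu_j-h/N)_+$. Summing over $j$, we find that
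\begin{equation}\label{identity}
\frac{1}{rN} \sum_{a \leq j < b} \big( r \sqrt{N} g_j(M_N) - s \big)_+ = \int_{\mu_a}^{\mu_b} 1_{H_v}\, dv.
\end{equation}

Replacing the limits of integration by $u_\alpha$ and $u_\beta$ changes the integral by at most $|\mu_a - u_\alpha| + |\mu_b - u_\beta|$, which tends to zero in probability by \eqref{semicircle}. It also tends to zero in expectation, because it is bounded in $L^2$. Indeed, at least $\min(a,N-a)$ of the $\mu_j$ satisfy $|\mu_j| \geq |\mu_a|$, while $\E \sum_j \mu_j^2 = \frac{1}{N} \E \tr M_N^2 = N$. Hence $\E \mu_a^2 \leq N/\min(a,N-a) = O(1)$, and likewise for $\mu_b$.

The expectation of \eqref{identity} is thus $\int_{u_\alpha}^{u_\beta} \P(H_v)\, dv + o(1)$. By \eqref{hole} and bounded convergence, this tends to $\int_{u_\alpha}^{u_\beta} D(h \rhosc(v))\, dv$. It remains to multiply by $rN/(b-a)$, which tends to $r/(\beta-\alpha)$.
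\end{proof}

This finishes the proof of Theorem \ref{main}.

\end{document}
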